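\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\SO{{\rm SO}}
\def\Id{{\rm Id}}
\def\id{{\rm id}}
\def\Aff{{\rm Aff}}
\def\dist{{\rm dist}}
\def\cof{\mathop{\rm cof}}
\def\sym{\mathop{\rm sym}}
\def\div{\mathop{\rm div}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\Rig{\mathcal{P}}
\def\Rot{\mathcal{R}}
\def\Ha{\mathcal{H}}
\def\Mass{\mathbf{M}}
\def\Gr{\mathbf{G}}
\def\res{\mathbin{\llcorner}}
\def\epsilon{\varepsilon}
\newcommand{\pt}[1]{[\![#1]\!]}
\newcommand{\dv}[1]{\,{\rm d}#1}

\title[Geometric rigidity for multiple-valued maps]{Geometric rigidity for
multiple-valued maps and integral currents}
\author{Claude}
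\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A deformation with small nonlinear strain is close to a rigid motion, and the
error is linear in the strain. We show that this remains true for deformations
with several sheets, which may cross, merge and branch: the distance of a
$Q$-valued Sobolev map from a fixed union of $Q$ rigid motions is bounded
linearly by the distance of its gradients from $\SO(n)$. The estimate holds in
every dimension, for all exponents $1<p<\infty$, with Muckenhoupt weights and
under mixed growth conditions, and it extends to integral currents. As a
consequence, every integral current in $\R^n\times\R^n$ whose tangent planes are
graphs of rotations is a countable sum of pieces of planes.
\end{abstract}

\maketitle

\section{Introduction}

By Liouville's theorem, a map whose gradient is everywhere a rotation is a rigid
motion. The stability of this statement was studied by John~\cite{John} and
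Reshetnyak~\cite{Reshetnyak}, and its optimal form is due to Friesecke, James
and M\"uller~\cite{FJM}. If $\Omega\subset\R^n$ is a bounded, connected
Lipschitz domain and $1<p<\infty$, then for each $u\in W^{1,p}(\Omega;\R^n)$
there is a rigid motion $a$ with
\begin{equation}\label{eqFJM}
  \|u-a\|_{W^{1,p}(\Omega)}\le c\,\|\dist(Du,\SO(n))\|_{L^p(\Omega)}\,,
\end{equation}
see \cite[Th.~3.1]{FJM} for $p=2$ and \cite[Sect.~2.4]{CS} for general $p$.
Conti, Dolzmann and M\"uller extended the estimate to mixed growth
conditions~\cite{CDM} and to compact Riemannian manifolds~\cite{CDM2}, and
Borken~\cite{Borken} characterized the submanifolds of matrices which can take
the place of $\SO(n)$. Chambolle, Giacomini and Ponsiglione~\cite{CGP} showed
that a body with cracks of finite area and no strain breaks into rigid pieces.

These results can be read as statements about the graph of $u$: an
$n$-dimensional surface in $\R^n\times\R^n$ whose tangent planes are nearly
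graphs of rotations is nearly flat. It is natural to ask whether one needs to
know beforehand that the surface is a graph. More general surfaces arise from
inverses of non-injective deformations, from maps which are defined only up to a
finite group of rotations, such as the point group of a crystal, and from the
description of deformations by currents~\cite{GMS}. For them the rigid
configurations are unions of planes. The planes may intersect or almost
coincide, and a nearby surface may connect them through any number of branch
points.

We show that rigidity persists in this generality. The basic case is that of
Almgren's $Q$-valued maps~\cite{Almgren,DLS}. For a Euclidean space $X$ let
$\A_Q(X)$ be the set of unordered $Q$-tuples $\sum_{i=1}^Q\pt{y_i}$ of points of
$X$, with the metric
\begin{equation*}
  \G\Bigl(\sum_i\pt{y_i},\sum_i\pt{z_i}\Bigr)
  =\min_{\pi}\Bigl(\sum_i|y_i-z_{\pi(i)}|^2\Bigr)^{1/2},
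\end{equation*}
where $\pi$ ranges over all permutations. Let $\Aff$ be the space of affine maps
$a\colon\R^n\to\R^n$, with $|a|^2=|a(0)|^2+|Da|^2$, and let
$\Rig_Q\subset\A_Q(\Aff)$ be the set of $Q$-tuples of rigid motions, that is, of
affine maps with $Da\in\SO(n)$. A $Q$-valued Sobolev map $u=\sum_i\pt{u_i}$ has
at almost every point $x$ a tuple of tangent maps and a nonlinear strain,
\begin{equation*}
  Ju(x)=\sum_i\pt{\,y\mapsto u_i(x)+Du_i(x)(y-x)\,}\,,\qquad
  d_u(x)=\Bigl(\sum_i\dist^2(Du_i(x),\SO(n))\Bigr)^{1/2}.
\end{equation*}
The labels $i$ have only a pointwise meaning, and in general the $u_i$ cannot be
chosen as Sobolev maps. We prove the following estimate.

\begin{theorem}\label{theomain}
Let $n\ge2$, $Q\ge1$, and let $\Omega\subset\R^n$ be a bounded, connected
Lipschitz domain. For every $u\in W^{1,1}(\Omega;\A_Q(\R^n))$ there is a tuple
of rigid motions $P\in\Rig_Q$ such that
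\begin{equation}\label{eqmain}
  \int_\Omega\G(Ju,P)^p\,w\dv{x}\le c\int_\Omega d_u^p\,w\dv{x}
\end{equation}
for all $p\in(1,\infty)$ and all Muckenhoupt weights $w\in A_p$. The constant
$c$ depends only on $n$, $Q$, $p$, $\Omega$ and a bound for the $A_p$ constant
of $w$.
\end{theorem}

For $Q=1$ and $w=1$ this is \eqref{eqFJM}, which enters the proof as the first
step of an induction. The theorem implies the mixed growth estimate
of~\cite{CDM} and Korn's second inequality for any number of sheets
(Corollaries~\ref{cormixed} and~\ref{corkorn}). It also yields a linear estimate
for integral currents, which may have folds and vertical parts
(Theorem~\ref{theocurrents}). The constant must grow with $Q$, at least like
$Q^{1/3}$ (Section~\ref{secQ}). Our proof gives no explicit upper bound, and the
optimal growth remains open. Nevertheless, exact solutions are rigid without any
bound on the number of sheets, even if they have a boundary. We write $\Gr_u$
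for the current carried by the graph of $u$.

\begin{theorem}\label{theoliouville}
Let $n\ge 2$ and let $T$ be an $n$-dimensional integral current with compact
support in $\R^n\times\R^n$. Suppose that $\|T\|$-almost every oriented tangent
plane of $T$ is the graph of a matrix in $\SO(n)$. Then there are at most
countably many rigid motions $a_l$ and sets $E_l\subset\R^n$ of finite perimeter
such that
\begin{equation*}
  T=\sum_l\Gr_{a_l}\res(E_l\times\R^n)\,,
\end{equation*}
with convergence in mass.
\end{theorem}

This is the counterpart for currents of the piecewise rigidity theorem
of~\cite{CGP}. It fails for rectifiable currents whose boundary has infinite
mass, since any continuous field of rotations agrees with a gradient outside a
set of small measure~\cite{Alberti}.

The proofs in \cite{FJM,CDM} subtract a harmonic map and estimate the remainder
by linear elliptic theory. This is not possible for $Q\ge2$. Multiple-valued
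maps cannot be subtracted from each other, and the Calder\'on--Zygmund estimates
are false for them: the two-valued map $z\mapsto\pm\sqrt z$ is holomorphic, but
its gradient is not locally in $L^4$. We prove instead that on each cube the
$L^1$ distance of $Ju$ from a constant in $\Rig_Q$ is bounded by the strain plus
an arbitrarily small multiple of the $L^s$ oscillation of $Ju$, where $s>1$. If
the sheets are far enough apart, they can be divided into two groups away from a
set of codimension two, and induction on $Q$ applies. The gap between the
exponents $1$ and $s$ makes a neighborhood of that set negligible. If the sheets
are close together, a stopping time argument finds the scales at which they
first separate. The small term is then absorbed with the Fefferman--Stein
inequality.

Several ingredients are borrowed. Induction on $Q$ by splitting goes back to
Almgren~\cite{Almgren}. The passage from a compactness statement to a linear
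estimate through mean oscillations is in the spirit of Reshetnyak's stability
theory~\cite{ReshetnyakBook}, and Lipschitz truncation is used as in
\cite{FJM,CDM}. The approximation of currents by multiple-valued graphs follows
the approach of \cite{DLS3}, which rests on the $BV$ estimate for slices of
Jerrard and Soner~\cite{JS}.

\bigskip

\textit{Notation.} Cubes are open and parallel to the axes,
$U=(-\frac12,\frac12)^n$, and $\langle f\rangle_E$ is the average of $f$ over
$E$. We write $M$ for the Hardy--Littlewood maximal operator, applied after
extension by zero. Operations with single-valued maps act on each sheet, for
example $(u-\id)/t=\sum_i\pt{(u_i-\id)/t}$. We set $Du=\sum_i\pt{Du_i}$,
$|Du|=\G(Du,Q\pt0)$, $|Ju|=\G(Ju,Q\pt0)$, and define the barycenter and the
spread of $u$ by
\begin{equation*}
  \bar u=\frac1Q\sum_iu_i\,,\qquad
  \beta_u=\G(u,Q\pt{\bar u})=\Bigl(\sum_i|u_i|^2-Q|\bar u|^2\Bigr)^{1/2}.
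\end{equation*}
The letter $c$ denotes constants which depend only on $n$, $Q$, the exponents
and the domain. Further dependences are stated or indicated by subscripts.

From \cite[Chapters 1 and 2]{DLS} we use the chain rule, the Poincar\'e
inequality and the compact embedding for $Q$-valued Sobolev maps, and the
following facts. An $L$-Lipschitz $Q$-valued map on a subset of $\R^n$ has a
$cL$-Lipschitz extension to $\R^n$. Sobolev maps are approximately
differentiable almost everywhere, with $Du_i=Du_j$ where $u_i=u_j$, and $Ju=Jv$
almost everywhere on $\{u=v\}$. Finally, the moment map
\begin{equation}\label{eqmoments}
  \sum_i\pt{y_i}\mapsto\Bigl(\sum_iy_i^{\otimes l}\Bigr)_{l=1,\dots,Q}
\end{equation}
is locally Lipschitz and proper. It is injective, because the first $Q$ power
sums determine every one-dimensional projection of the tuple. Hence it is a
homeomorphism onto a closed set.

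\section{Compactness: limits of almost isometric maps}

We begin with a regularity property of blow-up limits. Their structure will be
determined in the next section, where the induction hypothesis is available.

\begin{lemma}\label{lemmalimit}
Let $1<s\le2$, $u_k\in W^{1,s}(U;\A_Q(\R^n))$, $\tau_k>0$ and
$v_k=(u_k-\id)/\tau_k$. Suppose that
\begin{equation*}
  \bigl\||Jv_k|\bigr\|_{L^s(U)}\le1\,,\qquad
  \tau_k^{-1}\|d_{u_k}\|_{L^s(U)}\to0\,,\qquad \tau_k\to\tau_\infty\in[0,\infty]\,.
\end{equation*}
Then a subsequence of $(v_k)$ converges in $L^1$ to a continuous map
$v\colon U\to\A_Q(\R^n)$ such that $\beta_v^2$ is real analytic.
\end{lemma}

\begin{proof}
The sequence $(v_k)$ is bounded in $W^{1,s}$, so we may assume that $v_k\to v$
in $L^1$. If $\tau_\infty=\infty$, then $|Dv_k|\le(d_{u_k}+c)/\tau_k\to0$ in
$L^s$ and $v$ is constant. Two cases remain.

\medskip\noindent
{\em Step 1: The nonlinear case, $0<\tau_\infty<\infty$.}
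Here $d_{u_k}\to0$ in $L^s$ and $u_k\to u=\id+\tau_\infty v$ in $L^1$. Since
$|Du_k|\le d_{u_k}+c$, Lemma~\ref{lemmatruncation} gives $c$-Lipschitz maps
which agree with $u_k$ almost everywhere on $\{Md_{u_k}\le1\}$. The measure of
the complement of this set tends to zero. Replacing $u_k$ by these maps, we may
assume that the $u_k$ are uniformly Lipschitz, that $u_k\to u$ uniformly and
that $d_{u_k}\to0$ in $L^1$. In particular $u$ is continuous.

The graph of a Lipschitz $Q$-valued map has no boundary in $U\times\R^n$
\cite[Th.~2.1]{DLS2}. We test this with the product of $\zeta\in C_c^\infty(U)$
and the $(n-1)$-form on the target which corresponds to a smooth vector field
$\Psi\colon\R^n\to\R^n$. The result is Piola's identity
\begin{equation*}
  \int_U\sum_i\Bigl(\Psi(u_{k,i})\cdot(\cof Du_{k,i})D\zeta
  +\zeta\,(\div\Psi)(u_{k,i})\det Du_{k,i}\Bigr)\dv{x}=0\,.
\end{equation*}
On $\SO(n)$ we have $\cof F=F$ and $\det F=1$. Up to errors which tend to zero
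we may therefore replace $\cof Du_{k,i}$ by $Du_{k,i}$ and the determinant by
one. Choosing first $\Psi$ constant and then $\Psi(y)=y$, we obtain in the limit
\begin{equation*}
  \Delta\bar u=0\,,\qquad \Delta\sum_i|u_i|^2=2nQ
\end{equation*}
in the sense of distributions. Thus $\tau_\infty^2\beta_v^2=\beta_u^2$ is real
analytic.

\medskip\noindent
{\em Step 2: The linear case, $\tau_\infty=0$.}
If $R\in\SO(n)$ is closest to a matrix $F$, then
$|R-\Id|\le\min\{2|F-\Id|,2\sqrt n\}$ and $|\sym R-\Id|\le\frac12|R-\Id|^2$.
Hence $|\sym F-\Id|\le\dist(F,\SO(n))+c|F-\Id|^s$, and
\begin{equation*}
  \sum_i|\sym Dv_{k,i}|\le c\,\tau_k^{-1}d_{u_k}+c\,\tau_k^{s-1}|Dv_k|^s\to0
  \qquad\text{in }L^1(U)\,.
\end{equation*}
Let $e\in\R^n$ and $\varphi\in C_c^1(\R)$. The derivative of
$\sum_i\varphi(e\cdot v_{k,i})$ in direction $e$ is
$\sum_i\varphi'(e\cdot v_{k,i})\,e\cdot Dv_{k,i}e$, and it tends to zero in
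$L^1$. Therefore $\sum_i\varphi(e\cdot v_i)$ takes the same value at $x$ and at
$x+e$ for almost every $x\in U\cap(U-e)$. With a countable dense set of
functions $\varphi$ and Fubini's theorem we conclude that
\begin{equation}\label{eqtwopoint}
  \sum_i\pt{(y-x)\cdot v_i(x)}=\sum_i\pt{(y-x)\cdot v_i(y)}
  \qquad\text{for a.e. }(x,y)\in U\times U\,.
\end{equation}
Fix $l\ge1$ and consider the polynomial $f_x(y)=\sum_i((y-x)\cdot v_i(x))^l$.
Choose finitely many points $y_j$ such that a polynomial of degree at most $l$
is determined by its values at the $y_j$, and such that \eqref{eqtwopoint} holds
with $y=y_j$ for almost every $x$. By \eqref{eqtwopoint}, each $f_x(y_j)$ agrees
almost everywhere with a polynomial in $x$. The same is then true for the
coefficients of $f_x$, and in particular for its leading part
$\sum_iv_i(x)^{\otimes l}$. All moments of $v$ are thus polynomials. It follows
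that $\beta_v^2$ is a polynomial and, by \eqref{eqmoments}, that $v$ has a
continuous representative.
\end{proof}

\section{Linear bound: geometric rigidity and proof of Theorem~\ref{theomain}}

We argue by induction. Throughout this section we assume that
Theorem~\ref{theomain} holds for maps with fewer than $Q$ values. We fix
exponents $1<r<s\le2$ and associate with $u\in W^{1,s}(U;\A_Q(\R^n))$ the numbers
\begin{gather*}
  E=\min_{P\in\Rig_Q}\|\G(Ju,P)\|_{L^1(U)}\,,\qquad
  \sigma=\min_{P\in\A_Q(\Aff)}\|\G(Ju,P)\|_{L^s(U)}\,,\\
  \tau=\min_{a\text{ rigid}}\|\G(Ju,Q\pt a)\|_{L^s(U)}\,,\qquad
  \rho=\|\beta_u\|_{L^1(U)}\,,\qquad \epsilon=\|d_u\|_{L^s(U)}\,.
\end{gather*}
They do not change if $u$ is composed from the left with a rigid motion, and
$E\le\tau$, $\sigma\le\tau$. If $u$ is defined on a cube $q=z+\ell U$, then
$E(q),\sigma(q),\dots$ denote the corresponding numbers for
$x\mapsto u(z+\ell x)/\ell$. This amounts to using averages over $q$ and the norm
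$|a|_q^2=\ell^{-2}|a(z)|^2+|Da|^2$ on $\Aff$. We note that
\begin{equation}\label{eqnorms}
  |a|_q\le c\,|a|_{q'}\quad\text{if }q'\subset q\,,\qquad\qquad
  |a|\le c_\Omega\,|a|_q\quad\text{if }q\subset\Omega\,.
\end{equation}

We first treat maps whose spread is comparable to their distance from a single
rigid motion.

\begin{lemma}\label{lemmaseparated}
Let $Q\ge2$. For all $\eta,\gamma>0$ there is a constant $c_{\eta,\gamma}$ such
that every $u\in W^{1,s}(U;\A_Q(\R^n))$ with $\rho\ge\gamma\tau$ satisfies
$E\le\eta\sigma+c_{\eta,\gamma}\,\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are maps $u_k$ with
\begin{equation}\label{eqcontra}
  \rho_k\ge\gamma\tau_k\,,\qquad E_k>\eta\sigma_k+k\epsilon_k\,.
\end{equation}
In particular $\tau_k>0$ and $\epsilon_k/\tau_k\to0$. We may assume that the
minimum which defines $\tau_k$ is attained at the identity and that
$\tau_k\to\tau_\infty\in[0,\infty]$. We pass to the subsequence of
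$v_k=(u_k-\id)/\tau_k$ given by Lemma~\ref{lemmalimit}. Its limit $v$ satisfies
$\|\beta_v\|_{L^1(U)}\ge\gamma$.

Let $P_k^*$ attain the minimum which defines $\sigma_k$, and set
$h_k=\G(Ju_k,P_k^*)$. Since $\G(P_k^*,Q\pt{\id})\le\sigma_k+\tau_k\le2\tau_k$, we
have $|Dv_k|\le2+h_k/\tau_k$. For $\lambda\ge1$ let $G_k$ be the set
$\{x\in U: Mh_k\le\lambda\tau_k\}$, with the null set which
Lemma~\ref{lemmatruncation} associates with $v_k$ removed. Then
\begin{equation}\label{eqgoodset}
  M|Dv_k|\le3\lambda\ \text{ on }G_k\,,\qquad
  |U\setminus G_k|\le c\Bigl(\frac{\sigma_k}{\lambda\tau_k}\Bigr)^s\le c\lambda^{-s}\,.
\end{equation}

\medskip\noindent
{\em Step 1: Splitting.}
Let $V\Subset U$ be a connected Lipschitz domain. Suppose that $v=v'+v''$ on
$\overline V$, where $v'$ and $v''$ are continuous, have $Q'\ge1$ and $Q''\ge1$
values, and have no common value at any point. We claim that for every
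$\lambda\ge1$ and all sufficiently large $k$ there is $P_k\in\Rig_Q$ with
\begin{equation}\label{eqsplit}
  \int_{V\cap G_k}\G(Ju_k,P_k)\dv{x}\le c_V\bigl(\epsilon_k+\lambda^{1-s/r}\sigma_k\bigr)\,.
\end{equation}
Here $c_V$ may depend on $V$, $v'$ and $v''$, but not on $k$ or $\lambda$.

For $x\in V\cap G_k$ and small $t>0$, Lemma~\ref{lemmatruncation} gives
\begin{equation*}
  \G(v_k(x),v(x))\le c\lambda t+ct^{-n}\|\G(v_k,v)\|_{L^1(U)}
  +\sup_{|y-x|<t}\G(v(y),v(x))\,.
\end{equation*}
Hence $\sup_{V\cap G_k}\G(v_k,v)\to0$. Choose $\delta,t_0>0$ such that the values
of $v'(x)$ have distance at least $4\delta$ from those of $v''(y)$ whenever
$x,y\in\overline V$ and $|x-y|\le t_0$. For large $k$ we can write
$v_k=v_k'+v_k''$ on $V\cap G_k$, with $\G(v_k',v')\le\delta$ and
$\G(v_k'',v'')\le\delta$.

The two parts are $c_V\lambda$-Lipschitz on $V\cap G_k$. To see this, recall
that $v_k$ is $c\lambda$-Lipschitz on $G_k$, and fix $t_1\le t_0$ with
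$ct_1<2\delta$. If $|x-y|\le t_1/\lambda$, then $\G(v_k(x),v_k(y))<2\delta$. An
optimal matching of $v_k(x)$ and $v_k(y)$ cannot pair values from different
groups, so each part inherits the Lipschitz bound of $v_k$. If
$|x-y|>t_1/\lambda$, the bound holds because both parts are bounded uniformly in
$k$.

We extend $v_k'$ and $v_k''$ to $c_V\lambda$-Lipschitz maps on $V$ and set
$u_k'=\id+\tau_kv_k'$ and $u_k''=\id+\tau_kv_k''$. Almost everywhere on
$V\cap G_k$ we have $Ju_k=Ju_k'+Ju_k''$, and in particular
$d_{u_k'}\le d_{u_k}$. On $V\setminus G_k$ we use $d_{u_k'}\le c_V\lambda\tau_k$.
By \eqref{eqgoodset} and $\sigma_k\le\tau_k$,
\begin{equation*}
  \|d_{u_k'}\|_{L^r(V)}\le\epsilon_k
  +c_V\lambda\tau_k\Bigl(\frac{\sigma_k}{\lambda\tau_k}\Bigr)^{s/r}
  \le\epsilon_k+c_V\lambda^{1-s/r}\sigma_k\,,
\end{equation*}
and the same holds for $u_k''$. The induction hypothesis on $V$, with exponent
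$r$ and $w=1$, provides tuples $P_k'\in\Rig_{Q'}$ and $P_k''\in\Rig_{Q''}$. Their
sum satisfies \eqref{eqsplit}.

\medskip\noindent
{\em Step 2: The limit is a union of planes.}
Let $K=(\SO(n)-\Id)/\tau_\infty$ if $0<\tau_\infty<\infty$. If $\tau_\infty=0$
let $K$ be the space of skew-symmetric matrices, and if $\tau_\infty=\infty$ let
$K=\{0\}$. In each case $K$ contains all finite limits of matrices
$(R_k-\Id)/\tau_k$ with $R_k\in\SO(n)$, and no two elements of $K$ differ by a
matrix of rank one. The set where two distinct affine maps with gradients in $K$
agree is therefore empty or an affine subspace of codimension at least two.

Let $Z=\{\beta_v=0\}$, which is a relatively closed, proper subset of $U$. Since
$v$ is continuous, every point of $U\setminus Z$ is the center of a ball $V$ to
which Step~1 applies. We divide \eqref{eqsplit} by $\tau_k$ and let
$\lambda=\lambda_k$ tend to infinity sufficiently slowly. Then
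$\G(Jv_k,(P_k-\id)/\tau_k)\to0$ in measure on $V$. The tuples $(P_k-\id)/\tau_k$
are bounded, because $Jv_k$ is bounded in $L^s$. Taking a limit point, we find
affine maps $a_1,\dots,a_Q$ with gradients in $K$, not all equal, such that
\begin{equation}\label{eqplanes}
  v=\sum_j\pt{a_j}
\end{equation}
on $V$. In particular $Jv$ is locally constant on $U\setminus Z$.

Fix one such ball. By analyticity, the identity
$\beta_v^2=\sum_j|a_j-\bar a|^2$ extends from $V$ to $U$. Hence
$Z=\{x\in U:a_1(x)=\dots=a_Q(x)\}$ is empty or has codimension at least two, and
$U\setminus Z$ is connected and dense. Consequently \eqref{eqplanes} holds on all
of $U$.

\medskip\noindent
{\em Step 3: Conclusion.}
Let $v'$ consist of those $a_j$ which are equal to $a_1$, and $v''$ of the
others. These maps have no common value outside a finite union of affine
subspaces of codimension at least two. Thus Step~1 applies to connected
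Lipschitz domains $V$ for which $|U\setminus V|$ is arbitrarily small.

Let $X_k$ be the right-hand side of \eqref{eqsplit}, let
$\theta_k=|U\setminus(V\cap G_k)|$, and assume that $\theta_k\le\frac12$.
Integrating the triangle inequality over $V\cap G_k$ gives
$\G(P_k,P_k^*)\le2(X_k+\sigma_k)$. By H\"older's inequality,
\begin{equation*}
  E_k\le X_k+\theta_k^{1-1/s}\bigl(\sigma_k+\G(P_k,P_k^*)\bigr)
  \le3c_V\epsilon_k+3\bigl(c_V\lambda^{1-s/r}+\theta_k^{1-1/s}\bigr)\sigma_k\,.
\end{equation*}
We have $\theta_k\le|U\setminus V|+c\lambda^{-s}$. Choosing first $V$ and then
$\lambda$, we can make $\theta_k\le\frac12$ and the coefficient of $\sigma_k$
smaller than $\eta$. For large $k$ this contradicts \eqref{eqcontra}.
\end{proof}

We now remove the assumption on the spread.

\begin{lemma}\label{lemmageneral}
For every $\eta>0$ there is a constant $c_\eta$ such that every
$u\in W^{1,s}(U;\A_Q(\R^n))$ satisfies $E\le\eta\sigma+c_\eta\epsilon$.
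\end{lemma}

\begin{proof}
For $Q=1$ this follows from \eqref{eqFJM}. Let $Q\ge2$, and let
$\delta\in(0,1)$ be a number to be chosen in terms of $\eta$. By
Lemma~\ref{lemmaseparated} we may assume that $\rho<\delta\tau$. We may also
assume that $\tau$ is attained at the identity. The spread of the gradients,
\begin{equation*}
  b=\G(Du,Q\pt{D\bar u})=\min_{F\in\R^{n\times n}}\G(Du,Q\pt F)\,,
\end{equation*}
is bounded by $g=\G(Du,Q\pt{\Id})$, and $\|g\|_{L^s(U)}\le\tau$.

\medskip\noindent
{\em Step 1: Stopping time.}
Recall that $\rho(q)$ is $\langle\beta_u\rangle_q$ divided by the side length of
$q$. Let $\mathcal F$ be the family of maximal dyadic cubes $q\subset U$ with
$\rho(q)>\delta\tau$. It does not contain $U$, and comparison with the parent
cube gives
\begin{equation}\label{eqstop}
  \delta\tau<\rho(q)\le2^{n+1}\delta\tau\qquad\text{for }q\in\mathcal F\,.
\end{equation}
Almost everywhere outside these cubes we have $\beta_u=0$, and hence $b=0$.

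Fix $q\in\mathcal F$ and set $m(q)=\langle g^s\rangle_q^{1/s}$. We need two
elementary estimates,
\begin{equation}\label{eqelementary}
  \tau(q)\le c\bigl(\rho(q)+m(q)\bigr)\,,\qquad
  \langle b\rangle_q\le c\bigl(\rho(q)+E(q)\bigr)\,,
\end{equation}
which we verify after rescaling $q$ to $U$. For the first one, let $a$ be the
translation with the same average as $\bar u$. The function $\G(u,Q\pt a)$ has
average at most $\rho(q)+c\,m(q)$, and its gradient is bounded by $g$. The
estimate follows from the Poincar\'e inequality. For the second one, let
$P=\sum_j\pt{a_j}$ attain $E(q)$. Then
$\langle b\rangle_q\le E(q)+\sum_j|Da_j-D\bar a|$. All norms on $\Aff$ are
equivalent, so the last sum is bounded by $c\sum_j\|a_j-\bar a\|_{L^1(U)}$, which
is at most $c(\rho(q)+E(q))$.

Suppose first that $m(q)\le\tau/\delta$. Then \eqref{eqstop} and
\eqref{eqelementary} give
$\sigma(q)\le\tau(q)\le c\tau/\delta\le c\delta^{-2}\rho(q)$. We apply
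Lemma~\ref{lemmaseparated} on $q$ with $\delta^2$ in place of $\eta$, and obtain
\begin{equation*}
  \langle b\rangle_q\le c\delta\tau+c_\delta\,\epsilon(q)\,.
\end{equation*}
If $m(q)>\tau/\delta$, we use instead
$\langle b\rangle_q\le m(q)\le(\delta/\tau)^{s-1}m(q)^s$. Since
$\sum_q|q|\,m(q)^s\le\tau^s$ and $\sum_q|q|\,\epsilon(q)\le\epsilon$, summation
over $\mathcal F$ yields
\begin{equation}\label{eqb}
  \|b\|_{L^1(U)}\le c\delta^{s-1}\tau+c_\delta\,\epsilon\,,
\end{equation}
where we may take $c_\delta\ge1$.

\medskip\noindent
{\em Step 2: Reduction to the barycenter.}
If $c_\delta\epsilon\ge\delta^{s-1}\tau$, the assertion follows from $E\le\tau$.
Otherwise we interpolate between \eqref{eqb} and $\|b\|_{L^s(U)}\le\tau$. This
gives
\begin{equation*}
  \rho+\epsilon+\|b\|_{L^r(U)}\le c\delta^\alpha\tau
\end{equation*}
with an exponent $\alpha=\alpha(r,s)>0$. Since
$\dist(D\bar u,\SO(n))\le b+d_u$, by \eqref{eqFJM} there is a rigid motion $a$
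with $\|\bar u-a\|_{W^{1,r}(U)}\le c\delta^\alpha\tau$. Therefore
\begin{equation*}
  X=\|\G(Ju,Q\pt a)\|_{L^1(U)}
  \le c\bigl(\rho+\|b\|_{L^1(U)}+\|\bar u-a\|_{W^{1,1}(U)}\bigr)\le c\delta^\alpha\tau\,.
\end{equation*}
If $P^*$ attains $\sigma$, then $\tau\le\sigma+\G(P^*,Q\pt a)\le2\sigma+X$. For
small $\delta$ we conclude that $\tau\le4\sigma$ and
$E\le X\le4c\delta^\alpha\sigma\le\eta\sigma$.
\end{proof}

To pass from cubes to $\Omega$ we use the Fefferman--Stein inequality in the
following form, see \cite[Th.~5.23]{DRS}.

\begin{theorem}\label{theoFS}
Let $\Omega$ be a bounded, connected Lipschitz domain, $1<p<\infty$ and
$w\in A_p$. For $h\in L^1(\Omega)$ let $h^\sharp(x)$ be the supremum of
$\langle|h-\langle h\rangle_q|\rangle_q$ over all cubes with
$x\in q\subset\Omega$. Then
$\|h-\langle h\rangle_\Omega\|_{L^p_w(\Omega)}\le c\|h^\sharp\|_{L^p_w(\Omega)}$,
where $c$ depends only on $\Omega$, $p$ and a bound for the $A_p$ constant of
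$w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theomain}]
Fix a cube $q_0\subset\Omega$ and let $P\in\Rig_Q$ attain $E(q_0)$. This choice
does not involve $p$ or $w$. In the rest of the proof constants may depend on
the $A_p$ constant of $w$, and we may assume that $d_u\in L^p_w(\Omega)$. Choose
$1<s<\min\{2,p\}$ with $w\in A_{p/s}$. Then $M_sf=(M|f|^s)^{1/s}$ is bounded on
$L^p_w$, and $L^p_w(\Omega)\subset L^s(\Omega)$. As $|Du|\le d_u+c$, the map $u$
belongs to $W^{1,s}$ on every cube in $\Omega$. We define
\begin{equation*}
  N(x)=\sup\{E(q): x\in q\subset\Omega\}\,.
\end{equation*}
Comparison with a tuple of translations and the Poincar\'e inequality give
$E(q)\le c(1+\langle d_u\rangle_q)$. Hence $N\in L^p_w(\Omega)$.

Let $q\subset\Omega$, let $P_q$ attain $E(q)$, and let $h$ be the distance of
$Ju$ from $P_q$, computed with the norm $|\cdot|_q$. By \eqref{eqnorms} and the
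triangle inequality, the mean oscillation of $h$ on a cube $q'\subset q$ is at
most $cE(q')$. Moreover $\langle h\rangle_q=E(q)\le N$ on $q$.
Theorem~\ref{theoFS}, applied on $q$ with exponent $s$ and without weight, shows
that
\begin{equation*}
  \sigma(q)\le\langle h^s\rangle_q^{1/s}\le c\,\langle N^s\rangle_q^{1/s}\,.
\end{equation*}
We insert this in Lemma~\ref{lemmageneral} and obtain the pointwise inequality
\begin{equation*}
  N\le c\eta\,M_sN+c_\eta M_sd_u\qquad\text{in }\Omega\,.
\end{equation*}
Since $N\in L^p_w(\Omega)$, the first term can be absorbed if $\eta$ is small.
Thus $\|N\|_{L^p_w}\le c\|d_u\|_{L^p_w}$.

Finally let $h=\G(Ju,P)$. By \eqref{eqnorms} we have $h^\sharp\le cN$, and
therefore $\|h-\langle h\rangle_\Omega\|_{L^p_w}\le c\|N\|_{L^p_w}$. For the
average we use the $A_p$ condition,
\begin{equation*}
  \langle h\rangle_\Omega
  \le\bigl\langle|h-\langle h\rangle_\Omega|\bigr\rangle_{q_0}+c\langle N\rangle_{q_0}
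  \le c\,w(q_0)^{-1/p}\|N\|_{L^p_w}\,.
\end{equation*}
The weight is doubling, so $w(\Omega)\le c\,w(q_0)$. This proves \eqref{eqmain}
and completes the induction.
\end{proof}

\section{Applications and extensions}

\subsection{Mixed growth and Korn's inequality}
In this subsection $\Omega$ is as in Theorem~\ref{theomain}. We first extend
\cite[Th.~1.1]{CDM} to any number of sheets.

\begin{corollary}\label{cormixed}
Let $1<p<q<\infty$ and $u\in W^{1,1}(\Omega;\A_Q(\R^n))$, and suppose that
$d_u=f+g$ with $f\in L^p(\Omega)$ and $g\in L^q(\Omega)$. Then there are
$P\in\Rig_Q$ and functions $F$, $G$ such that
\begin{equation*}
  \G(Ju,P)=F+G\,,\qquad \|F\|_{L^p(\Omega)}\le c\|f\|_{L^p(\Omega)}\,,\qquad
  \|G\|_{L^q(\Omega)}\le c\|g\|_{L^q(\Omega)}\,.
\end{equation*}
\end{corollary}

\begin{proof}
We use the extrapolation argument of Rubio de Francia, see \cite{CMP}. Let $P$
be as in Theorem~\ref{theomain} and $h=\G(Ju,P)$, and extend all functions by
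zero. If one of $f$, $g$, $d_u$ vanishes, the assertion follows directly from
\eqref{eqmain}. Otherwise set $t=\|f\|_p/\|g\|_q$, and give $X=L^p+L^q$ the norm
$\inf(\|F\|_p+t\|G\|_q)$, taken over all decompositions $F+G$. The operator $M$
is bounded on $X$ and on its dual $X'$, by a constant $A$ which does not depend
on $t$. For $\varphi\ge0$ in either space, $\varphi\ne0$, the function
$\varphi^*=\sum_{j\ge0}(2A)^{-j}M^j\varphi$ dominates $\varphi$, has at most
twice its norm, and satisfies $M\varphi^*\le2A\varphi^*$. For such a function
$\varphi\in X'$, the weight $w=\varphi^*/d_u^*$ is a quotient of $A_1$ weights
and has a bounded $A_2$ constant. By \eqref{eqmain},
\begin{equation*}
  \int h\varphi\le\Bigl(\int h^2w\Bigr)^{1/2}\Bigl(\int\frac{\varphi^2}{w}\Bigr)^{1/2}
  \le c\int d_u^*\varphi^*\le c\|d_u\|_X\|\varphi\|_{X'}\,.
\end{equation*}
Thus $\|h\|_X\le c\|f\|_p=ct\|g\|_q$, which gives both bounds.
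\end{proof}

\begin{corollary}\label{corkorn}
Let $1<p<\infty$ and $v\in W^{1,p}(\Omega;\A_Q(\R^n))$. Then there is a
$Q$-tuple $S$ of affine maps with skew-symmetric gradients such that
\begin{equation*}
  \int_\Omega\G(Jv,S)^p\dv{x}\le c\int_\Omega\Bigl(\sum_i|\sym Dv_i|^2\Bigr)^{p/2}\dv{x}\,,
\end{equation*}
with the constant of \eqref{eqmain} for $w=1$.
\end{corollary}

\begin{proof}
Let $P_t$ be the tuple which Theorem~\ref{theomain} associates with
$u_t=\id+tv$. As $t\to0$, dominated convergence gives
$d_{u_t}/t\to(\sum_i|\sym Dv_i|^2)^{1/2}$ in $L^p$. Hence $(P_t-\id)/t$ is
bounded, and any limit point $S$ has the required properties.
\end{proof}

\subsection{Integral currents}
For the theory of currents we refer to \cite{Federer}. We denote the mass of $T$
by $\Mass(T)$, its mass measure by $\|T\|$ and its orientation by $\vec T$. Let
$\pi(x,y)=x$, and let $\Rot$ be the set of unit $n$-vectors which orient the
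graphs of the matrices in $\SO(n)$. If $\partial T$ vanishes in $U\times\R^n$,
then $\pi_\#T$ has a constant integer multiplicity in $U$, which we call the
degree of $T$.

\begin{theorem}\label{theocurrents}
Let $1<p<\infty$ and let $T$ be an $n$-dimensional integral current with compact
support in $\R^n\times\R^n$. Suppose that $\partial T$ vanishes in $U\times\R^n$
and that $T$ has degree $Q\ge1$. Then there are a $c$-Lipschitz map
$u\colon U\to\A_Q(\R^n)$ and a tuple $P\in\Rig_Q$ such that
\begin{equation*}
  \Mass\bigl(T\res(U\times\R^n)-\Gr_u\bigr)+\int_U\G(Ju,P)^p\dv{x}
  \le c\int_{U\times\R^n}\dist^p(\vec T,\Rot)\dv{\|T\|}\,.
\end{equation*}
The constant depends only on $n$, $Q$ and $p$.
\end{theorem}

In particular, the integral on the right controls the same integral with $\Rot$
replaced by $Q$ of its elements.

\begin{proof}
Denote the integral on the right by $e$. Choose $\delta=\delta(n)>0$ so small
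that every simple unit $n$-vector $\xi$ with $\dist(\xi,\Rot)\le\delta$ is the
positive orientation of the graph of a matrix $F$ with
$\dist(F,\SO(n))\le c\,\dist(\xi,\Rot)$. Let $B\subset U\times\R^n$ be the set
where $\dist(\vec T,\Rot)>\delta$, and let $\mu=\pi_\#(\|T\|\res B)$. Then
$\mu(U)\le ce$. For a Borel set $A\subset U$, the integral of the signed
Jacobian of $\pi$ over $A\times\R^n$ with respect to $\|T\|$ equals $Q|A|$. This
Jacobian is at least $1/c$ outside $B$ and at least $-1$ on $B$. Therefore
\begin{equation}\label{eqmass}
  \|T\|(A\times\R^n)\le c\bigl(|A|+\mu(A)\bigr)\,.
\end{equation}

For almost every $x\in U$ the slice $T_x$ is a finite sum of Dirac masses on
$\R^n$, with integer coefficients which add up to $Q$. By the area formula, the
set of points $x$ whose slice meets $B$ has measure at most $\mu(U)$. For the
other $x$ all coefficients are positive, so that $T_x\in\A_Q(\R^n)$. Let $G$ be
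the set of these $x$ which also satisfy $M\mu(x)\le1$. Then
$|U\setminus G|\le ce$.

Let $\varphi$ be a smooth $1$-Lipschitz function on $\R^n$ and
$\Phi(x)=T_x(\varphi)$. We test $\partial T$ with $\zeta(x)\varphi(y)$ times the
product of $n-1$ of the forms ${\rm d}x_j$, where $\zeta\in C_c^\infty(U)$. This
shows that $\Phi\in BV(U)$ with $|D\Phi|\le c\,\pi_\#\|T\|$, cf.~\cite{JS}. By
\eqref{eqmass} we have $M|D\Phi|\le c$ on $G$, and hence
$|\Phi(x)-\Phi(x')|\le c|x-x'|$ for all Lebesgue points $x,x'\in G$ of $\Phi$. By
Kantorovich duality, $\G(T_x,T_{x'})$ is bounded by the supremum of
$|T_x(\varphi)-T_{x'}(\varphi)|$ over a fixed countable family of such functions
$\varphi$. After removal of a null set, $x\mapsto T_x$ is therefore
$c$-Lipschitz on $G$. Let $u$ be a $c$-Lipschitz extension to $U$.

The rectifiable currents $T\res((G\times\R^n)\setminus B)$ and
$\Gr_u\res(G\times\R^n)$ have the same slices, and $\pi$ is injective on their
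tangent planes. Hence they coincide. By \eqref{eqmass}, the remaining parts of
$T\res(U\times\R^n)$ and of $\Gr_u$ have mass at most $ce$. The choice of
$\delta$ gives $\int_Gd_u^p\le ce$, and $d_u\le c$ on $U\setminus G$. It remains
to apply Theorem~\ref{theomain} to $u$.
\end{proof}

\subsection{Currents with boundary and proof of Theorem~\ref{theoliouville}}
A small boundary can be closed at a cost of higher order. With the next lemma,
Theorem~\ref{theocurrents} applies to currents with small boundary, up to an
additional error $m^{n/(n-1)}$.

\begin{lemma}\label{lemmafilling}
There is $m_0=m_0(n)\in(0,1)$ with the following property. If $T$ is an
$n$-dimensional integral current with compact support in $\R^n\times\R^n$ and
$m=\|\partial T\|(2U\times\R^n)\le m_0$, then there is an integral current $S$
with compact support such that $\partial(T-S)$ vanishes in $U\times\R^n$ and
$\Mass(S)\le c(n)\,m^{n/(n-1)}$.
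\end{lemma}

\begin{proof}
By slicing we find $t\in(\frac32,2)$ such that $Z=(\partial T)\res(tU\times\R^n)$
is integral and $\Mass(\partial Z)\le cm$. The support of $\partial Z$ lies in
$\partial(tU)\times\R^n$. If $n=2$ and $cm_0<1$, then $\partial Z=0$, and we set
$Y=0$. If $n\ge3$, the deformation theorem and the isoperimetric inequality
\cite[4.2.9 and 4.2.10]{Federer} give an integral current $Y$ with
$\partial Y=\partial Z$ and $\Mass(Y)\le cm^{(n-1)/(n-2)}$, supported within
distance $cm^{1/(n-2)}$ of the support of $\partial Z$. If $m_0$ is small, $Y$
vanishes in $U\times\R^n$. In both cases $Z-Y$ is a cycle of mass at most $cm$,
and we let $S$ be an isoperimetric filling of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoliouville}]
Almost every slice $T_x$ consists of a finite number $\vartheta(x)\ge0$ of
points, counted with their positive multiplicities. The affine tangent planes of
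$T$ at these points are graphs of rigid motions, which form a tuple
$J(x)\in\Rig_{\vartheta(x)}$. The measure $\nu=\pi_\#\|\partial T\|$ is
concentrated on a set $\Sigma$ with $\Ha^{n-1}(\Sigma)<\infty$, because
$\partial T$ is integer rectifiable.

Fix $k\ge1$. In what follows constants may depend on $k$ and on the support of
$T$. The set $\{\vartheta=k\}$ is bounded, and on it $J$ takes values in a
bounded subset of $\A_k(\Aff)$. From \eqref{eqmoments} we obtain a bounded
Lipschitz map $\Theta$ from $\A_k(\Aff)$ to a Euclidean space which is injective
and nowhere zero on this subset. We set $g=\Theta(J)$ on $\{\vartheta=k\}$ and
$g=0$ elsewhere, and claim that
\begin{equation}\label{eqpoincare}
  \min_{g_0}\int_{z+\ell U}|g-g_0|\dv{x}\le c\,\ell\,\nu(z+2\ell U)
  \qquad\text{for all }z\in\R^n,\ 0<\ell\le1\,.
\end{equation}
Only cubes in a fixed bounded set need to be considered. In view of
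\eqref{eqnorms}, the Lipschitz constant of $\Theta$ remains bounded if we
translate and rescale $\R^n\times\R^n$ so that $z=0$ and $\ell=1$. Let
$m=\nu(2U)$ and $p=n/(n-1)$.

If $m>m_0$, then \eqref{eqpoincare} holds because $g$ is bounded. Otherwise let
$S$ be as in Lemma~\ref{lemmafilling} and let $Q$ be the degree of $T-S$. Then
$\vartheta=Q$ in $U$ outside a set of measure at most $\Mass(S)\le cm^p$. If
$Q\ne k$, we take $g_0=0$. If $Q=k$, we apply Theorem~\ref{theocurrents} to
$T-S$ with exponent $p$. At almost every point where the orientation of $T-S$
does not belong to $\Rot$, its multiplicity is at most that of $S$. Hence we
obtain $u$ and $P$ with
\begin{equation*}
  \Mass\bigl(T\res(U\times\R^n)-\Gr_u\bigr)+\int_U\G(Ju,P)^p\dv{x}\le cm^p\,.
\end{equation*}
The first term shows that $J=Ju$ in $U$ outside a set of measure at most $cm^p$.
With $g_0=\Theta(P)$ and H\"older's inequality we conclude that
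$\int_U|g-g_0|\le cm^p+cm\le cm$. This proves \eqref{eqpoincare}.

Let $g_\ell$ be a mollification of $g$ with a kernel supported in $\ell U$. By
\eqref{eqpoincare} we have $|Dg_\ell(z)|\le c\ell^{-n}\nu(z+2\ell U)$. Letting
$\ell\to0$, we find that $g\in BV(\R^n)$ and $|Dg|\le c\nu$. Thus $Dg$ is
concentrated on $\Sigma$. It has neither an absolutely continuous part nor a
Cantor part, and the jump set of $g$ has finite $\Ha^{n-1}$ measure. A bounded
function with these properties is constant on the sets of a Caccioppoli
partition \cite[Th.~4.23]{AFP}. Since $\Theta$ is injective, $\{\vartheta=k\}$ is,
up to a null set, a countable disjoint union of sets of finite perimeter on each
of which $J$ is constant. Over each such set, $T$ is the sum of the graphs of $k$
rigid motions. As $T$ has no mass over null sets of $\R^n$, summation over $k$
gives the assertion.
\end{proof}

\subsection{Dependence on the number of sheets}\label{secQ}
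We finally show that for $\Omega=(-1,1)^n$, $w=1$ and large even $Q=2N$ the
constant in \eqref{eqmain} is at least $c_0Q^{1/3}$, with $c_0=c_0(n,p)>0$. It
suffices to do this for Corollary~\ref{corkorn}. In this subsection constants do
not depend on $Q$.

The example joins two stacks of sheets with opposite infinitesimal rotations to a
single stack without rotation. Let $h=N^{-1/3}$, and for $|t|\le1$ let
$y_1(t)\le\dots\le y_Q(t)$ be the numbers $jh\pm t$, $j=1,\dots,N$, in increasing
order. The functions $y_i$ are $1$-Lipschitz. For $1\le y\le Nh-1$, the number of
indices with $y_i(t)\le y$ differs from $2y/h$ by at most two. Hence
$|y_i(t)-y_i(0)|\le ch$ for all but $c/h$ indices $i$. We define a Lipschitz map
by
\begin{equation*}
  v(x)=\begin{cases}
  \sum_{j,\pm}\pt{(jh\pm x_2)e_1\mp(x_1+h)e_2}&\text{if }x_1\le-h\,,\\[1mm]
  \sum_i\pt{\bigl(y_i(0)-\frac{x_1}{h}(y_i(x_2)-y_i(0))\bigr)e_1}&\text{if }-h\le x_1\le0\,,\\[1mm]
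  \sum_i\pt{y_i(0)e_1}&\text{if }x_1\ge0\,.
  \end{cases}
\end{equation*}
All gradients are skew-symmetric outside the layer $-h<x_1<0$, and in the layer
$|Dv|^2\le c(Q+h^{-3})\le cQ$. The integral on the right-hand side of
Corollary~\ref{corkorn} is thus at most $chQ^{p/2}$. On the other hand,
$|Dv|=\sqrt{2Q}$ for $x_1<-h$ and $|Dv|=0$ for $x_1>0$. For every $S$ the
left-hand side is therefore at least $Q^{p/2}/c$, and the claim follows.

\appendix
\section{Truncation}

The following pointwise estimate is standard, compare \cite[Chapter 2]{DLS}. We
give the short reduction to the scalar case.

\begin{lemma}\label{lemmatruncation}
Let $v\in W^{1,1}(U;\A_Q(\R^n))$. There is a null set $\mathcal N$ such that
\begin{equation}\label{eqpointwise}
  \bigl\langle\G(v(x),v)\bigr\rangle_{B(x,t)\cap U}\le c\,t\,M|Dv|(x)
  \qquad\text{for all }x\in U\setminus\mathcal N,\ t>0\,.
\end{equation}
For every $\lambda>0$ the restriction of $v$ to
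$\{x\in U: M|Dv|\le\lambda\}\setminus\mathcal N$ is $c\lambda$-Lipschitz, and
hence has a $c\lambda$-Lipschitz extension.
\end{lemma}

\begin{proof}
Let $Y$ range over a countable dense subset of $\A_Q(\R^n)$. The functions
$\varphi_Y=\G(v,Y)$ belong to $W^{1,1}(U)$ and satisfy $|D\varphi_Y|\le|Dv|$. Let
$\mathcal N$ be the set of points which fail to be a Lebesgue point of one of
them. For $x\notin\mathcal N$, the Poincar\'e inequality on the convex sets
$B(x,2^{-j}t)\cap U$ and summation over $j\ge0$ give
\begin{equation*}
  \bigl\langle|\varphi_Y-\varphi_Y(x)|\bigr\rangle_{B(x,t)\cap U}\le c\,t\,M|Dv|(x)\,.
\end{equation*}
Letting $Y\to v(x)$ we obtain \eqref{eqpointwise}. For the Lipschitz bound, set
$t=|x-x'|$ and average the inequality
$\G(v(x),v(x'))\le\G(v(x),v)+\G(v(x'),v)$ over $B(x,t)\cap U$. This set is
contained in $B(x',2t)\cap U$ and has comparable measure, so
\eqref{eqpointwise} bounds both terms.
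\end{proof}

\end{document}
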